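# First-order charge-ordering transition in three-dimensional model orthonickelate

Claude

*Autonomous unpublished manuscript*

**Abstract**

The type of the charge-ordering transition is determined analytically for the classical spin-triplet boson model of orthonickelates on the simple cubic lattice. For any temperature, any nonzero transfer integral and any exchange, the transition is proved to be first order once the repulsion is large enough. Its position is found to leading order, and bounds on the jumps of concentration and order parameter are obtained.

**Keywords:** orthonickelates, charge order, first-order transition, chessboard estimates

# 1 Introduction

The insulating state of the orthonickelates RNiO$_3$ is associated with charge disproportionation, and the way it sets in remains under discussion [1,2]. A system of spin-triplet bosons models this state. Its non-ordered (NO), charge-ordered (CO), antiferromagnetic and superfluid phases were studied by mean-field and classical Monte Carlo methods [3,4]. The mean-field NO-CO transition is continuous. From Binder cumulants and energy histograms, Ryumshin [5] concluded that it is second order in two dimensions but first order in three. The subsequent work [6] concerns magnetic structures. To my knowledge, the order of the transition has not been established in the thermodynamic limit.

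In this paper a first-order transition is proved for the three-dimensional model at strong repulsion. The closest rigorous results are those of Chayes, Kotecký and Shlosman [7] on staggered phases of diluted spin systems. There the first-order boundary leads to a dense low-temperature phase. Here both phases are dilute, neither has magnetic or superfluid order, and the barrier between them is much smaller than $T$ per site.

The proof follows the forbidden-gap scheme [8,9] and uses a variant of Gaussian domination [10]. The Brascamp–Lieb, Prékopa–Leindler and chessboard inequalities were previously combined for convex random surfaces by Magazinov and Peled [11].

# 2 Model and chessboard estimates

As in [4], the state of site $i$ is $\sqrt{1-n_i}\,|0\rangle+\sqrt{n_i}\sum_m u_{i,m}|1m\rangle$. The a priori distribution of $n_i\in[0,1]$ is $3n^2dn$, and $u_i$ is uniform on the unit sphere of $\mathbb C^3$. Let $\hat{\mathbf S}$ be the spin-1 matrices, and put $\mathbf s_i=u_i^\dagger\hat{\mathbf S}u_i$, $\mathbf S_i=n_i\mathbf s_i$, $\mathbf B_i=\sqrt{n_i(1-n_i)}\,u_i$. The energy is

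$$H=\sum_{\langle ij\rangle}\left[Vn_in_j-2t\,\mathrm{Re}(\bar{\mathbf B}_i\cdot\mathbf B_j)+J\,\mathbf S_i\cdot\mathbf S_j\right]-\mu\sum_i n_i .$$

Sites of the sublattices A and B of $\mathbb Z^3$ are denoted by $a$ and $b$. With $n_A,n_B$ the mean sublattice densities, the concentration is $n=(n_A+n_B)/2$ and the CO order parameter is $x=(n_A-n_B)/2$. Until Section 3.5, the system is on a cubic torus of $N$ sites.

Three standard inequalities are used.

*Chessboard estimate* [12,13]. Tile the torus by $m$ closed cubes $\Lambda$, an even number in each direction, with faces in planes of sites. Consider a nearest-neighbour Gibbs measure invariant under reflections in these planes. For functions $f_\Lambda\ge0$ of the variables in $\Lambda$,

$$\Big\langle\prod_\Lambda f_\Lambda\Big\rangle\le\prod_\Lambda\langle f_\Lambda^{\rm all}\rangle^{1/m},$$

where $f^{\rm all}$ is the product of the reflected copies of $f$ in all cubes. For events, $\langle f^{\rm all}\rangle^{1/m}$ is subadditive.

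*Brascamp–Lieb inequality* [14]. For a density $\propto e^{-G}$ on a convex set, with $G$ convex, $\mathrm{Var}(v\cdot\phi)\le\langle v\cdot(G'')^{-1}v\rangle$.

*Prékopa–Leindler inequality* [14]. If nonnegative functions satisfy $f(\frac{\phi+\phi'}2)^2\ge f_1(\phi)f_2(\phi')$ for all $\phi,\phi'$, then $(\int f)^2\ge\int f_1\int f_2$.

# 3 Results

**Theorem.** *Fix $T>0$, $t\ne0$ and any real $J$. There are $c,C,V_0>0$ such that for every $V\ge V_0$ there is a chemical potential $\mu_*$ with*

$$\Big|\mu_*-\frac{4t^2}{3V}\Big|\le T\,(T/V)^{1.9}$$

*at which three Gibbs states coexist, each ergodic under sublattice-preserving translations:*

- *a state NO with $c(T/V)^{1/2}\le n\le C(T/V)^{1/2}$ and $|x|/n\le(T/V)^c$;*
- *two states CO$_\pm$ with $n\ge(T/V)^{0.28}$ and $\pm x/n\ge1-(T/V)^{0.4}$.*

*In every Gibbs state at $\mu_*$, $\langle\mathbf S_i\rangle=\langle\mathbf B_i\rangle=0$, and $\langle\mathbf S_i\cdot\mathbf S_j\rangle$ and $\langle\bar{\mathbf B}_i\cdot\mathbf B_j\rangle$ decay exponentially.*

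The concentration of a periodic Gibbs state is a subgradient of the pressure. Hence the pressure is not differentiable at $\mu_*$, and the transition is first order. At fixed concentration, the setting of [4,5], the free energy is linear in $n$ for $C(T/V)^{1/2}\le n\le(T/V)^{0.28}$. This is a region of phase separation.

The idea of the proof is as follows. Apart from the constraint $n_i\le1$, the repulsion and the a priori measure are invariant under $n_a\to\lambda n_a$, $n_b\to n_b/\lambda$. Boson transfer makes the free energy weakly concave along this flat direction, and so intermediate values of $\lambda$ are excluded.

## 3.1 Effective interaction

Put

$$\theta=\frac{t^2}{3TV},\qquad \varepsilon^2=(1-\theta)\frac TV,\qquad D=\varepsilon^{-\gamma},\qquad \frac\mu T=4\theta+w\varepsilon^4,\quad |w|\le D^3 .$$

Thus $\theta$ is of order $\varepsilon^2$. First $\gamma>0$ is chosen small, then $\varepsilon$ small, then $N$ large. Constants $c,C$ and $O(\cdot)$ may depend on $t/T$, $J/T$ and $\gamma$, but not on $\varepsilon,w,N$. The notation $f\lesssim g$ means $f\le D^Kg$ with an absolute constant $K$. Finitely many $K$ occur, and $\gamma$ is chosen so that $K\gamma<0.005$ for all of them.

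Let $\sigma_i=1$ on A and $\sigma_i=-1$ on B. For sites $i$ and edges $e=ab$ define

$$r_i=n_i[1-\theta(1-n_i)],\qquad \phi_i=\sigma_i\ln\frac{r_i}{\varepsilon},\qquad X_e=\frac{r_ar_b}{\varepsilon^2}=e^{\phi_a-\phi_b}.$$

The field $\phi$ ranges over the convex set $\Omega=\{r_i\le1\text{ for all }i\}$, on which $X_e\le\varepsilon^{-2}$.

**Lemma 1.** *The density of $\phi$ on $\Omega$ is proportional to $W=e^{-H_0+U}$, where $H_0=\sum_e(X_e-\frac12\ln X_e)$ and*

$$U=\varepsilon^4(U_0+\ell_A+\ell_B)+\theta^2(Q_A+Q_B)+O\Big(\varepsilon^6\sum_e(D^3+X_e^3)\Big),\tag{1}$$

$$\ell_A=\sum_a r_a(w+F_a),\qquad Q_A=\sum_a r_a^2\Big(3-\frac18\sum_{e\ni a}X_e^2\Big)+\frac23\sum_\Box r_ar_{a'}\prod_{e\subset\Box}X_e^{1/2}.$$

*Here $a,a'$ are the A-corners of the plaquette $\Box$, and $\ell_B,Q_B$ are analogous. Each $F_i$ is a polynomial of degree at most two, with bounded coefficients, in the $X_e$ near $i$. The term $U_0$ is a sum over sites of such polynomials.*

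*Proof.* Put $q_i=1-n_i$. Transfer and exchange contribute to $-H/T$ the terms

$$f_e=g_e\,\mathrm{Re}(\bar u_i\cdot u_j)-k_e\,\mathbf s_i\cdot\mathbf s_j,\qquad g_e=\frac{2t}T\sqrt{n_in_jq_iq_j},\qquad k_e=\frac JTn_in_j .$$

Expand the logarithm of the average over $u$, counting $g$ as order one and $k$ as order two. By phase invariance every site must meet an even number of factors $g$, so odd orders vanish. The mean of $\mathbf s_j$ is zero. The variable $\mathrm{Re}(\bar u_i\cdot u_j)$ is independent of $u_i$, with second and fourth moments $1/6$ and $1/16$. Therefore, with numerical constants $c_1,c_2$,

$$\ln\mathbb E_ue^{\sum f_e}=\sum_e\Big(\frac{g_e^2}{12}-\frac{g_e^4}{1152}+c_1g_e^2k_e+c_2k_e^2\Big)+\frac1{216}\sum_\Box\prod_{e\subset\Box}g_e+O\Big(\sum_e(n_in_j)^3\Big).$$

To justify the remainder, suppose first that all $n_in_j\le c$. The high-temperature expansion then converges [15], and the coefficients of the order-$l$ monomials containing a given edge have absolute sum at most $C^l$. Assigning each monomial to its edge with the largest $n_in_j$ gives the bound. In general, delete the edges with $n_in_j>c$. This changes both sides by $O(1)$ per deleted edge, which the remainder absorbs.

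Now $g_e^2/12=\theta(V/T)n_in_jq_iq_j$. The identity $(1-\theta q_i)(1-\theta q_j)=(1-\theta)(1-\theta q_iq_j)+\theta n_in_j$ gives

$$-\frac VTn_in_j+\frac{g_e^2}{12}=-X_e+\theta\varepsilon^2X_e^2+O(\varepsilon^6X_e^2).$$

Up to a relative error $O(\theta)$, the two quartic terms in $g$ are

$$-\tfrac18\theta^2X_e^2q_i^2q_j^2\qquad\text{and}\qquad \tfrac23\theta^2\prod_{e\subset\Box}X_e^{1/2}\prod_{i\in\Box}q_i .$$

The product of the four $X_e^{1/2}$ equals $X_eX_{e'}$ for opposite edges $e,e'$. On expanding the $q$'s, every term containing $n_in_j=O(\varepsilon^2X_e)$ for neighbours $i,j$ goes into the remainder. The terms with $k_e$ contribute only to $U_0$ and $F_i$.

Finally, up to a constant factor,

$$n^2dn=r^2dr\,\exp\left[-4\theta n-4\theta^2n+3\theta^2n^2+O(\theta^3)\right].$$

The term $-4\theta n$ cancels the leading part of $\mu n/T$. Also $r^2dr=r^3|d\phi|$ and $\prod_ir_i^3\propto\prod_eX_e^{1/2}$. Collecting terms gives (1). ∎

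## 3.2 One-site estimates

Let $Y_i=\sum_{e\ni i}X_e$. Given all other sites, $Y_i$ is proportional to $r_i$. Its density is $\propto Y^2e^{-Y+O(\varepsilon(1+Y))}$ on an interval starting at zero. For each fixed $l$, its $l$-th moment is therefore within a factor $1+O(\varepsilon)$ of that of the truncated density $Y^2e^{-Y}$. Integration by parts gives, for the conditional expectations,

$$\mathbb E\,Y_i^{l+1}\le(l+3+O(\varepsilon))\,\mathbb E\,Y_i^l,\qquad l=0,1,2.\tag{2}$$

Given one sublattice, the sites of the other are independent.

*Absence of magnetic and superfluid order.* In any Gibbs state, open each edge independently with probability $1-e^{-f_e-|g_e|-|k_e|}\le C\varepsilon X_e^{1/2}$, as in [16]. Conditioning on A and using (2), a given self-avoiding path of $l$ edges is open with probability at most $(C\varepsilon)^l$. Hence all open clusters are finite.

The joint weight of a closed edge does not depend on $u$. The distribution is thus invariant under phase and spin rotations of a single cluster. The means of $\mathbf S_i$ and $\mathbf B_i$ vanish, and both correlations are bounded by the connection probability, which is at most $(C\varepsilon)^{|i-j|}$. This proves the last assertion of the Theorem.

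The next lemma gives the sign of the quadratic term.

**Lemma 2.** *Let $\mathcal X$ be the event that all $X_e\le D$, but*

$$Q_A\ge\frac38\sum_ar_a^2-\varepsilon^{2.2}N$$

*or its analogue for B fails. Then $\mathbb P(\mathcal X)\le\exp(-\varepsilon^{4.5}N)$.*

*Proof.* Put

$$\xi_b=\sum_{a\sim b}r_a^2X_{ab}(X_{ab}-4.1),\qquad \xi_a=r_a^2(Y_a-5.1).$$

Each has nonpositive mean given the opposite sublattice. For $\xi_b$, use (2) with $l=1$ and the fact that $X_{ab}/Y_b\le1$ does not depend on $r_b$. For $\xi_a$, use (2) with $l=2$.

These variables are bounded below by a constant. Truncating them from above at $D^3$ keeps the means nonpositive and has no effect when all $X_e\le D$. By Hoeffding's inequality, each truncated sublattice sum exceeds $\varepsilon^{2.2}N$ with probability at most $\exp(-\varepsilon^{4.4}D^{-6}N)$. Now

$$\sum_b\xi_b+4.1\sum_a\xi_a=\sum_ar_a^2\Big(\sum_{e\ni a}X_e^2-20.91\Big).$$

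The claim follows because $3-21/8=3/8$ and the plaquette term of $Q_A$ is nonnegative. ∎

## 3.3 Fluctuations within blocks

Choose an odd integer $R$ between $\frac12\varepsilon^{-2}D^{-2}$ and $\varepsilon^{-2}D^{-2}$. Let the side of the torus be a multiple of $2R$, and put $p=\lceil6/\gamma\rceil+1$.

**Lemma 3.** *There is $\eta=O(1)$ such that, for any exponents $h_e\in[-0.49,p]$,*

$$\Big\langle\prod_eX_e^{h_e}\Big\rangle\le\exp\sum_e\Big(\eta h_e+Ch_e^2+\frac{C|h_e|}{R}\Big).\tag{3}$$

*Proof.* Give each unit cube the factor $\prod X_e^{h_e/4}$ over its twelve edges. By the chessboard estimate, it suffices to treat reflection-invariant $h$, which are described by twelve numbers. For such $h$, let

$$P(h)=N^{-1}\ln\int_\Omega W\prod_eX_e^{h_e}\,d\phi ,$$

and let $P_0$ be the same quantity with $U=0$. Both functions are convex.

(a) *$|P_0(h)|\le C$.* For the lower bound, restrict to $|\phi_i|\le1$. For the upper bound, use $X^{1/2+h}e^{-X}\le Ce^{-c|\ln X|}$ and integrate over the variables $\ln X_e$ of a spanning tree. The remaining variable $\phi_a$ is confined by $\Omega$ to an interval of length at most $2\ln(1/\varepsilon)+|\ln X_{ab}|$, where $ab$ is a tree edge.

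(b) *$|P(h)-P_0(h)|\le CR^{-2}$.* By (1), $|U|\le C\varepsilon^4\sum_e(D^3+X_e^2)$. Switch on the term $\pm C\varepsilon^4\sum X_e^2$ gradually. Throughout, the conditional density of $Y_i$ is $\propto Y^{\alpha-1}e^{-Y+O(\varepsilon^2Y)}$ on an interval starting at zero, with $\alpha=3+\sum_{e\ni i}h_e\in[0.06,C]$. Hence $\langle X_e^2\rangle\le C$, and $|P-P_0|\le C\varepsilon^4D^3\le CR^{-2}$.

(c) *The Hessian of $P_0$ is bounded for $\max|h_e|\le0.1$.* The Hessian form of $H_0-\sum h_e\ln X_e$ is $\sum_eX_e(\delta\phi_a-\delta\phi_b)^2$. The Brascamp–Lieb inequality gives

$$\mathrm{Var}\Big(\sum_ev_e\ln X_e\Big)\le\sum_ev_e^2\langle X_e^{-1}\rangle .$$

The constant mode is harmless, since the observable does not depend on it. For a plaquette with consecutive edges $e,e_1,e_2,e_3$, we have $X_e^{-1}=X_{e_2}/(X_{e_1}X_{e_3})$. The geometric mean over the four plaquettes containing $e$ gives

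$$X_e^{-1}=\prod_{e'}X_{e'}^{\pm1/4},\tag{4}$$

a product over twelve distinct edges. The chessboard estimate for the measure defining $P_0(h)$, together with (a), now gives $\langle X_e^{-1}\rangle\le C$.

By lattice symmetry, the linear part of $P_0$ at zero is $\Lambda_1(h)=\frac\eta4\sum h_e$, summed over the twelve edges. By (a) and convexity, $\eta=O(1)$. Statements (a)–(c) yield, in the whole range,

$$P(h)-P(0)\le\Lambda_1(h)+C|h|^2+CR^{-2}.$$

If $|h|\ge1/R$, the last term is absorbed in the second. If $|h|<1/R$, apply the bound at $h/(R|h|)$ and use convexity, which gives $\Lambda_1(h)+C|h|/R$. Summing over unit cubes proves (3). ∎

Tile the torus by closed blocks $\Lambda$ of side $R$. Let $[f]_\Lambda$ be the average of $f$ over the sites of $\Lambda$, with weight $R^{-3}2^{-l}$ for a site lying on $l$ faces. Then $R^3\sum_\Lambda[f]_\Lambda=\sum_if_i$. Call $\Phi_\Lambda=[\phi]_\Lambda$ the *level* of the block. A block is *regular* if

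$$[e^{12\sigma(\phi-\Phi_\Lambda)}]_\Lambda\le D,\qquad R^{-3}\sum_{e\subset\Lambda}X_e^{-1}\le D,\qquad \max_{e\subset\Lambda}X_e\le D.\tag{5}$$

These conditions are convex in $\phi$ and invariant under adding a constant to $\phi$. They hold whenever $M_\Lambda\le D$, where

$$M_\Lambda=[e^{12\sigma(\phi-\Phi_\Lambda)}]_\Lambda+\sum_{e\subset\Lambda}\left(R^{-3}X_e^{-1}+D^{1-p}X_e^p\right)+\sum_{\Lambda'\sim\Lambda}e^{|\Phi_\Lambda-\Phi_{\Lambda'}|}.$$

**Lemma 4.** *For a set $\mathcal S$ of blocks at mutual distances at least $10R$, $\langle\prod_{\Lambda\in\mathcal S}M_\Lambda\rangle\le C^{|\mathcal S|}$. For blocks $l\ge1$ steps apart along an axis, $\langle e^{8|\Phi_\Lambda-\Phi_{\Lambda'}|}\rangle\le C^l$.*

*Proof.* Let $j$ be a flow from a probability vector $\omega$ to another one $\omega'$, where $j_e$ is the amount sent from $a$ to $b$. Then

$$\sum_i(\omega_i-\omega_i')\phi_i=\sum_ej_e\ln X_e,\qquad \Big|\sum_ej_e\Big|\le1 .$$

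Two probability vectors of size $O(R^{-3})$ in a cube of side $O(R)$ are joined by a flow of size $O(R^{-2})$ in that cube: average each along the three axes in turn. Adding such flows along the line of blocks and applying (3) proves the second claim.

For a flow from a site $i\in\Lambda$ to the weights of $[\cdot]_\Lambda$, use a modification of the Pólya urn path [17]. Every step increases the $\ell^1$ distance from $i$.

- The first step is uniform among six choices, and the second among five.
- From relative position $v$ at distance $m\ge2$, increase $|v_l|$ with probability $(|v_l|+1)/(m+3)$. Choose the sign at random if $v_l=0$.

Let $\pi_m$ be the largest probability of a point at distance $m$. Then $\pi_2=1/15$ and $\pi_m\le\frac m{m+2}\pi_{m-1}$, so $\pi_m\le\frac4{5(m+1)(m+2)}$. Each second-step edge is used with probability $1/30$. An edge leaving distance $m\ge2$ is used with probability at most $\frac4{5(m+2)(m+3)}\le\frac1{25}$.

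Stop after a number of steps uniform between $R$ and $2R$. The terminal distribution is $O(R^{-3})$, so a flow of size $O(R^{-2})$ completes the construction. Thus

$$e^{12\sigma_i(\phi_i-\Phi_\Lambda)}=\prod_eX_e^{h_e},\qquad h_e=12\sigma_ij_e .$$

On the edges at $i$, $h_e=2+O(R^{-2})$. Elsewhere, $|h_e|\le12/25+O(R^{-2})<0.49$. Moreover,

$$\Big|\sum h_e\Big|+\sum h_e^2+R^{-1}\sum|h_e|\le C.\tag{6}$$

Now use (4) and $D^{1-p}R^3\le1$. They show that $M_\Lambda$ is bounded by a positive combination, of bounded total weight, of monomials admissible in Lemma 3. These monomials satisfy (6) and are supported within distance $2R$ of $\Lambda$. For different blocks of $\mathcal S$ the supports are disjoint, so (3) proves the first claim. ∎

## 3.4 Forbidden levels

Let $E_s$ be the event that every block is regular and has $|\Phi_\Lambda-s|\le\varepsilon$. Let $E_s^\pm$ require in addition that $\pm[\sigma r]_\Lambda\ge\varepsilon^{1.1}$ in every block. Define $s_1,s_2$ by

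$$\varepsilon e^{s_1}=\varepsilon^{0.55},\qquad \varepsilon e^{s_2}=\tfrac13\varepsilon^{0.5}.$$

**Lemma 5.** *Each of the following events has probability at most $\exp(-\varepsilon^{5.95}N)$:*

1. *$E_s$, for $\varepsilon^{0.2}\le|s|\le s_1$;*
2. *$E_s^\pm$, for $|s|\le\varepsilon^{0.2}$;*
3. *$E_s$, for $|s|\le s_1$, if $w=D^3$;*
4. *$E_s$, for $|s|\ge s_1$, if $w=-D^3$.*

*Proof.* Since $R$ is odd, translation by one block exchanges the sublattices. It maps $E_s$ to $E_{-s}$ and $E_s^\pm$ to $E_{-s}^\mp$. So take $s\ge0$ and put $y=\varepsilon e^s$. On $E_s$, in every block,

$$[r^{12}1_A]^{1/12}\lesssim y,\qquad [r^{12}1_B]^{1/12}\lesssim\varepsilon^2/y,\qquad [r1_A]\gtrsim y.\tag{7}$$

The first two bounds follow from (5). For the third, sum $1=(r_ar_b\varepsilon^{-2}X_e^{-1})^{1/3}$ over the edges of the block and apply Hölder's inequality. Since $8R^3D\le\varepsilon^{-6}$, (5) also gives

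$$r_a\le2y\varepsilon^{-1/2},\qquad r_b\le2\varepsilon^{3/2}/y.\tag{8}$$

The shift $\phi\to\phi+v$ preserves Lebesgue measure and $H_0$. By (8), all the shifts below remain in $\Omega$. By (1),

$$U(\phi+v)-U(\phi)=\varepsilon^4\left[(e^v-1)\ell_A+(e^{-v}-1)\ell_B\right]+\theta^2\left[(e^{2v}-1)Q_A+(e^{-2v}-1)Q_B\right]\tag{9}$$

up to an error $\lesssim\varepsilon^6N$. If a shift increases $U$ by at least $\delta N$ throughout a set, that set has probability at most $e^{-\delta N}$.

*Cases 3 and 4.* On $E_s$ we have $|F_i|\le CD^2$ and $|Q_A|\le CD^2\sum r_a^2$. For $w=\pm D^3$, therefore, $\pm\ell_A\ge\frac12D^3\sum r_a$.

In case 3 take $v=s_2-s$. The $\ell_A$ term of (9) is $\gtrsim\varepsilon^{4.5}N$, and the other terms are $\lesssim\varepsilon^5N$ in absolute value.

In case 4 take $v=-1$. The $\ell_A$ term is positive and dominates the $Q_A$ term because $r_a\le1$. Their sum is $\gtrsim\varepsilon^{4.55}N$, while the other terms are $\lesssim\varepsilon^5N$.

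*A midpoint inequality.* Let $0\le s\le s_1$, $\phi\in E_s$ and $\phi'\in E_{-s}$. Put $\bar\phi=(\phi+\phi')/2$ and $d=(\phi-\phi')/2$. By convexity, $\bar\phi\in E_0$. With $\nabla_ed=d_a-d_b$, define $\Gamma$ by

$$N\Gamma=\frac{H_0(\phi)+H_0(\phi')}2-H_0(\bar\phi)=\sum_e\bar X_e(\cosh\nabla_ed-1)=\frac12\sum_e\left(\sqrt{X_e}-\sqrt{X_e'}\right)^2 .$$

The Cauchy–Schwarz inequality and (5) give

$$\sum_e\left(|\nabla_ed|+|X_e-\bar X_e|+|X'_e-\bar X_e|\right)\lesssim N\sqrt\Gamma .$$

The discrete Sobolev inequality on a block reads

$$\big[\,|d-[d]_\Lambda|^{3/2}\big]_\Lambda^{2/3}\le CR^{-2}\sum_{e\subset\Lambda}|\nabla_ed| ,$$

and $|[d]_\Lambda-s|\le\varepsilon$. By Hölder's inequality, for any $\rho_i\ge0$ with $[\rho^3]_\Lambda^{1/3}\lesssim y$ in every block,

$$\sum_i\rho_i|d_i-s|\lesssim yN(R\sqrt\Gamma+\varepsilon).\tag{10}$$

Write $\ell=\ell_A+\ell_B$. The fields $\phi$ and $\bar\phi+s$ differ by $d-s$, and both satisfy (7). So (10) applies to their densities $r$, and

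$$|\ell(\phi)-\ell(\bar\phi+s)|+|U_0(\phi)-U_0(\bar\phi)|\lesssim yN(R\sqrt\Gamma+\varepsilon),$$

where $yR\ge1$ was used. The same holds for $\phi'$ and $\bar\phi-s$. The mean of $\ell(\bar\phi+s)$ and $\ell(\bar\phi-s)$ is $\ell(\bar\phi)\cosh s$.

The quadratic terms and the remainders in (1) are $\lesssim\varepsilon^4y^2N$. Since $R\le\varepsilon^{-2}$, we also have $D^K\varepsilon^4yR\sqrt\Gamma\le\frac12\Gamma+D^{2K}\varepsilon^4y^2$. Altogether, for an absolute constant $K$,

$$\sqrt{W(\phi)W(\phi')}\le W(\bar\phi)\,e^{-N\Gamma/2+\Delta(\bar\phi)},\qquad \Delta=\varepsilon^4(\cosh s-1)\ell+D^K\varepsilon^4y^2N.\tag{11}$$

*Case 2.* For $\phi\in E_s^\pm$ and $\phi'\in E_{-s}^\mp$, inequality (10) gives

$$2\varepsilon^{1.1}N\le\sum_i|r_i-r_i'|\le2\sum_i(r_i+r'_i)|d_i|\lesssim\varepsilon N(R\sqrt\Gamma+\varepsilon^{0.2}).$$

Hence $\Gamma\gtrsim\varepsilon^{4.2}$, whereas $\Delta\lesssim\varepsilon^{5.4}N$. The two events have equal probability. By (11) and the Prékopa–Leindler inequality, this probability is at most $\exp(-\varepsilon^{4.3}N)$.

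*Case 1.* In the same way, $\mathbb P(E_s)\le\langle e^\Delta1_{E_0}\rangle$. Split $E_0$ into three parts.

(a) On $\mathcal X$, use $\Delta\lesssim\varepsilon^{4.55}N$. By Lemma 2, the contribution is at most $\exp(-\frac12\varepsilon^{4.5}N)$.

(b) Where $\max(\ell_A,\ell_B)\le-\varepsilon^{1.52}N$,

$$\Delta/N\le-2\varepsilon^{5.52}(\cosh s-1)+D^K\varepsilon^6e^{2s}\le-\tfrac12\varepsilon^{5.92}.$$

Indeed, on $\varepsilon^{0.2}\le s\le s_1$ the second term is $\lesssim\varepsilon^{0.03}$ times the modulus of the first.

(c) On the rest, suppose that $\ell_A\ge\ell_B$; the other half is symmetric. Then $\ell_A>-\varepsilon^{1.52}N$. By Lemma 2 and (7), $Q_A\gtrsim\varepsilon^2N$, while $|Q_B|\lesssim\varepsilon^2N$. Formula (9) with $v=s_2$ gives

$$U(\phi+s_2)-U(\phi)\ge2\varepsilon^4(\cosh s_2-1)\ell_A+D^{-K}\varepsilon^5N .$$

On the other hand, $\Delta\le2\varepsilon^4(\cosh s-1)\ell_A+D^K\varepsilon^{5.1}N$. Consequently,

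$$\Delta-[U(\phi+s_2)-U(\phi)]\le\left(\varepsilon^{5.02}+D^K\varepsilon^{5.1}-D^{-K}\varepsilon^5\right)N\le-\varepsilon^{5.1}N .$$

Changing variables by the shift bounds this contribution by $\exp(-\varepsilon^{5.1}N)$.

Adding the contributions proves case 1. ∎

## 3.5 Coexistence

Assign types to regular blocks as follows:

- type NO if $|\Phi_\Lambda|\le\varepsilon^{0.2}$ and $|[\sigma r]_\Lambda|\le\varepsilon^{1.1}$;
- type CO$_\pm$ if $\pm\Phi_\Lambda\ge s_1$.

Call a block *good* if it has a type and $M_\Lambda\le D$, and *bad* otherwise. The levels of adjacent good blocks differ by at most $\ln D$, so they have the same type.

By (7) and $r_i\le1$, a regular block has $|\Phi_\Lambda|\le2\ln(1/\varepsilon)$. This range is covered by fewer than $\varepsilon^{-2}$ of the windows in Lemma 5. The chessboard weight of each excluded window is at most

$$\exp(-\varepsilon^{5.95}R^3)\le\exp(-\varepsilon^{-0.04}).$$

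Cases 1 and 2 thus control regular blocks without a type. Lemma 4 and Markov's inequality control blocks with $M_\Lambda>D$. In any set $\mathcal S$ of bad blocks, at least half fail for the same reason, and a fixed fraction of these are $10R$ apart. Hence, for all $|w|\le D^3$,

$$\mathbb P(\text{all blocks of }\mathcal S\text{ are bad})\le\varepsilon^{c|\mathcal S|}.\tag{12}$$

By cases 3 and 4, a given block has type NO with probability at most $\varepsilon^c$ at $w=D^3$, and at least $1-\varepsilon^c$ at $w=-D^3$. On each torus, choose $w$ by continuity so that this probability is $1/2$.

Pass to a subsequence along which $w$ and the measures converge. The local marginals have uniformly bounded densities, so the limit can be taken for all local events. The result is a translation-invariant Gibbs state $\nu$ satisfying (12) and Lemma 4. Its chemical potential $\mu_*$ obeys $|\mu_*-4t^2/(3V)|\le TD^3\varepsilon^4$, which is within the stated range.

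By (12) and the standard Peierls count, there is $\nu$-almost surely a unique infinite cluster of good blocks. Let $l_*$ be the number of steps along the first axis from a fixed block $\Lambda$ to that cluster. The same count gives $\nu(l_*\ge l)\le\varepsilon^{cl}$. Thus the cluster has type NO with probability $\frac12+o(1)$. By symmetry, it has each CO type with probability $\frac14+o(1)$. Denote these events by $\mathcal E_0$ and $\mathcal E_\pm$.

Let $\Phi_*$ be the level of the block reached after $l_*$ steps. Lemma 4 and the Cauchy–Schwarz inequality give

$$\nu\big(e^{4|\Phi_\Lambda-\Phi_*|}\big)\le1+\sum_{l\ge1}(C\varepsilon^{c})^{l/2}\le C .$$

Write $r_i=\varepsilon e^{\sigma_i\Phi_\Lambda}e^{\sigma_i(\phi_i-\Phi_\Lambda)}$ and use $\nu(M_\Lambda)\le C$. Then

$$\nu([r]_\Lambda^2;\mathcal E_0)\le C\varepsilon^2,\qquad \nu([r1_B]_\Lambda;\mathcal E_+)\le C\varepsilon e^{-s_1}=C\varepsilon^{1.45}.$$

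Separating $l_*=0$ from $l_*\ge1$, we also obtain

$$\nu(|[\sigma r]_\Lambda|;\mathcal E_0)\le\varepsilon^{1.1}+C\varepsilon\,\nu(l_*\ge1)^{1/2}\le\varepsilon^{1+c}.$$

Let $\rho_A,\rho_B$ be the spatial averages of $r$ on the two sublattices, and let $\chi$ be the spatial average of $X_e^{-1}$. They exist almost surely by the ergodic theorem, and $\nu(\chi)\le C$. The events $\mathcal E_0,\mathcal E_\pm$ are invariant under $2R\mathbb Z^3$, so the first-moment bounds pass to the spatial averages. By Markov's inequality, each of the following holds with positive probability:

$$\rho_A+\rho_B\le C\varepsilon,\qquad |\rho_A-\rho_B|\le C\varepsilon^{1+c},\qquad \chi\le C;\tag{13}$$

$$\rho_B\le C\varepsilon^{1.45},\qquad \chi\le C.\tag{14}$$

Decompose $\nu$ into components ergodic under sublattice-preserving translations. These components are Gibbs states [18]. Some component has mean values satisfying (13), and another has mean values satisfying (14).

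In both, Jensen's inequality gives $\rho_A\rho_B\ge\varepsilon^2/\chi\ge c\varepsilon^2$. So $\rho_A,\rho_B\ge c\varepsilon$ in the first, and $\rho_A\ge c\varepsilon^{0.55}$ in the second. Since $1-\theta\le r_i/n_i\le1$ and $\varepsilon^2=(1-\theta)T/V$, these are the states NO and CO$_+$ of the Theorem. Translation by one site gives CO$_-$. ∎

# 4 Conclusion

In the three-dimensional classical model, the transition to charge order at strong repulsion is first order for every nonzero transfer integral. It occurs at $\mu_*\simeq4t^2/(3V)$, independently of $T$ and $J$ to leading order. As $V\to\infty$, the ratio of the coexisting concentrations diverges, and $|x|/n$ jumps from a value tending to 0 to a value tending to 1. The finite-size indication of [5] is thereby replaced, in this regime, by a theorem in the thermodynamic limit.

The result has the following limits. In the state called NO, $|x|/n$ is bounded by a power of $T/V$; its exact vanishing is not proved. The threshold $V_0$ is not evaluated, and [5] does not list its couplings, so no claim is made about that particular simulation. The two-dimensional and quantum models are not covered.
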